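\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Bp}{\mathcal{B}_\mu^+(X)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\overline{D}}
\newcommand{\avg}{\frac{1}{|F_n|}\sum_{s\in F_n}}
\let\epsilon\varepsilon

\title{Sequence entropy pairs and mean sensitivity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
García-Ramos and Muñoz-López proved that the sequence entropy pairs of an ergodic abelian group action are exactly its mean sensitivity pairs. We give a short proof that needs, apart from textbook facts, only the mean and pointwise ergodic theorems. It uses no combinatorial independence, no ergodic decomposition and no structure theorem for the Kronecker factor. The proof gives an explicit sensitivity constant, and it also works for amenable groups and for tuples.
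\end{abstract}

\section{Introduction}

Local entropy theory looks for the pairs of points that are responsible for the entropy of a system. It began with Blanchard's entropy pairs \cite{Blanchard}; see \cite{GL} for a survey. Sequence entropy, which by Kushnirenko's theorem vanishes exactly for systems with discrete spectrum \cite{Kush}, was localized for invariant measures by Huang, Maass and Ye \cite{HMY}. Li and Yu \cite{LY} asked whether the resulting pairs can be described by the mean sensitivity pairs of García-Ramos \cite{GR}, whose definition involves only frequencies of visits. García-Ramos and Muñoz-López \cite{GM} showed that the two notions agree when the measure is ergodic and the group is abelian. The purpose of this note is to give a simpler proof of their result (Theorem \ref{main}).

We know of three earlier proofs. In each, the harder implication, from entropy to sensitivity, rests on a substantial theorem. The proof in \cite{GM} starts from Kerr and Li's characterization of sequence entropy pairs by combinatorial independence \cite{KL}. Li, Liu, Tu and Yu \cite{LLTY}, who independently treated tuples for $\mathbb{Z}$-actions, pass to an extension that maps continuously onto its Kronecker factor and construct a continuous ergodic decomposition of the product measure. Liu, Xu and Zhang \cite{LXZ}, who treated tuples for amenable groups, use Mackey's description of the Kronecker factor as a homogeneous space and an ergodic decomposition derived from it. For the converse implication, \cite{GM} and \cite{LLTY} each quote two characterizations of almost periodicity, one by sequence entropy \cite{Kush,HMY} and one by mean sensitivity or mean equicontinuity \cite{GMar,Yu}.

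None of these results is assumed here. To prove sensitivity one has to find, in a given set $A$, two points that often visit given neighbourhoods $U$ and $V$ simultaneously. We choose the two points at random. The expected frequency of such visits is bounded below by a bilinear form evaluated at $(1_U,1_V)$. This form depends only on the almost periodic parts $u,v$ of the two indicators, and it is monotone. Replacing both $u$ and $v$ by $\min(u,v)$ turns it into an average of squares, and the Cauchy--Schwarz inequality gives the bound $(\int\min(u,v)\,d\mu)^2$, which is independent of $A$ (Lemma \ref{key}). For the converse we go straight from sensitivity to entropy through the inequality $1-t\le-\log t$, without using almost periodicity (Proposition \ref{easy}).

Several ingredients are classical, and we prove the little that we need of them. Lemma \ref{ap} is standard. Its second part, and the greedy choice of a sequence in Proposition \ref{easy}, go back to \cite{Kush}. The functions $u,v$ and the way they produce a separating set come from \cite[Section 3]{HMY}. The compact operator in Lemma \ref{key} is the usual device for proving the Koopman--von Neumann decomposition \cite[Chapter 2]{KLbook}. The pseudometric in Proposition \ref{easy} is familiar from the study of measure-theoretic complexity \cite{Fer,Yu,LYZ}, and points typical for the product measure are already used in \cite{LLTY}. Our contribution is the estimate \eqref{chain}, which replaces the independence and decomposition theorems, together with the direct route for the converse.

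Section 2 fixes the definitions and recalls the background. Section 3 contains the proof. Section 4 gives the changes needed for tuples.

\section{Preliminaries}

We work on a compact metric space $X$ with a Borel probability measure $\mu$. Subsets of $X$ and partitions are Borel, functions are real valued, and logarithms are natural. The family of sets of positive measure is $\Bp$, and for $A\in\Bp$ we write $\mu_A=\mu(A\cap\cdot)/\mu(A)$.

\subsection{Amenable groups}

We fix a countable \textbf{amenable} group $G$. This means that $G$ has a \textbf{Følner sequence}: nonempty finite sets $F_n\subseteq G$ with $|sF_n\Delta F_n|/|F_n|\to0$ for each $s\in G$. All countable abelian groups have one. The sequence is \textbf{tempered} if $|\bigcup_{k<n}F_k^{-1}F_n|/|F_n|$ is bounded, which can always be arranged by passing to a subsequence \cite{Lin}. The \textbf{upper density} of $S\subseteq G$ along $\{F_n\}$ is
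\[\D(S)=\limsup_{n\to\infty}\frac{|S\cap F_n|}{|F_n|}.\]

\subsection{Group actions and sequence entropy}

We also fix a continuous action $G\curvearrowright X$ that preserves $\mu$. Then $G$ acts on $X^2$ by $s(p,q)=(sp,sq)$ and preserves $\mu\times\mu$. The measure $\mu$ is \textbf{ergodic} if the only invariant elements of $L^2(\mu)$ are the constants. The ergodic theorems will be used in the following form.

\begin{theorem}\label{erg}
Suppose that $G$ acts on a probability space $(Y,\nu)$ by measure-preserving maps. Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto the invariant functions, and let $f\in L^2(\nu)$. Then $\avg f\circ s$ converges to $\Pi f$
\begin{enumerate}
\item in $L^2(\nu)$, for every Følner sequence \cite[Chapter 4]{KLbook};
\item almost everywhere, for every tempered Følner sequence \cite{Lin}.
\end{enumerate}
\end{theorem}

For finite partitions $\cP$ and $\cQ$ we put
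\[H_\mu(\cP)=-\sum_{P\in\cP}\mu(P)\log\mu(P),\qquad
H_\mu(\cP\mid\cQ)=\sum_{A\in\cQ,\ \mu(A)>0}\mu(A)H_{\mu_A}(\cP).\]
Recall that $H_\mu(\cP\vee\cQ)=H_\mu(\cQ)+H_\mu(\cP\mid\cQ)\le H_\mu(\cQ)+H_\mu(\cP)$. The \textbf{sequence entropy} of $\cP$ along a sequence $S=\{s_i\}_{i\ge1}$ in $G$ is
\[h_\mu^S(X,\cP)=\limsup_{n\to\infty}\frac1n H_\mu\Big(\bigvee_{i=1}^n s_i^{-1}\cP\Big).\]

\begin{definition}
A finite partition \textbf{separates} $x$ and $y$ if none of its atoms has both points in its closure. Two distinct points $x,y$ form a $\mu$-\textbf{sequence entropy pair} if every finite partition $\cP$ that separates them satisfies $h^S_\mu(X,\cP)>0$ for some $S$.
\end{definition}

\subsection{Mean sensitivity}

Given a Følner sequence and sets $U,V\subseteq X$, define a Borel function on $X^2$ by
\[\rho_{U,V}(p,q)=\D(\{s\in G: sp\in U,\ sq\in V\}).\]

\begin{definition}\label{ms}
Two distinct points $x,y$ form a $\mu$-\textbf{mean sensitivity pair} along $\{F_n\}$ if, for all open sets $U\ni x$ and $V\ni y$, there is $\epsilon>0$ such that each $A\in\Bp$ contains points $p,q$ with $\rho_{U,V}(p,q)>\epsilon$.
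\end{definition}

\subsection{Almost periodicity}

A function $f\in L^2(\mu)$ is \textbf{almost periodic} if its orbit $\{f\circ s:s\in G\}$ is totally bounded in $L^2(\mu)$. Let $\K$ be the family of sets whose indicator is almost periodic. Changing a set by a null set does not affect membership in $\K$.

\begin{lemma}\label{ap}\leavevmode
\begin{enumerate}
\item $\K$ is a $\sigma$-algebra, and almost periodic functions are $\K$-measurable.
\item If $B\in\K$, then $h^S_\mu(X,\{B,B^c\})=0$ for every sequence $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $G$ acts by linear isometries, the almost periodic functions form a closed subspace containing the constants. The map $f\mapsto|f|$ is $1$-Lipschitz and commutes with the action, so this subspace is closed under absolute values, and hence under $\max$ and $\min$. Both claims now follow from $1_{B^c}=1-1_B$ and the $L^2$ limits
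\[1_{\bigcup_i B_i}=\lim_n\max_{i\le n}1_{B_i},\qquad 1_{\{f>c\}}=\lim_n\min\big(1,n\max(f-c,0)\big).\]

(2) Let $0<\delta<1/2$. By total boundedness there are sets $C_i$, taken from a finite family, such that $D_i=s_i^{-1}B\,\Delta\,C_i$ has measure at most $\delta$ for all $i$. Let $\cQ$ be the partition generated by that family. Then $\cQ\vee\{D_i,D_i^c\}$ refines $s_i^{-1}\{B,B^c\}$, so
\[H_\mu\Big(\bigvee_{i=1}^n s_i^{-1}\{B,B^c\}\Big)\le H_\mu(\cQ)+n\big(-\delta\log\delta-(1-\delta)\log(1-\delta)\big).\]
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{Characterization of sequence entropy pairs}

We begin with the implication that does not need ergodicity.

\begin{proposition}\label{easy}
A $\mu$-mean sensitivity pair $(x,y)$ along a tempered Følner sequence is a $\mu$-sequence entropy pair.
\end{proposition}

\begin{proof}
Let $\cP$ separate $x$ and $y$. As $\cP$ is finite, there are open sets $U\ni x$ and $V\ni y$ such that no atom meets both. Take $\epsilon$ for these sets from Definition \ref{ms}, and put
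\[d_\cP(p,q)=\D(\{s: sp\text{ and }sq\text{ lie in different atoms of }\cP\}).\]
This is a Borel pseudometric, and $d_\cP\ge\rho_{U,V}$. Any two points of a closed $d_\cP$-ball of radius $\epsilon/2$ satisfy $\rho_{U,V}\le\epsilon$, so every such ball is null. By Fubini's theorem, $d_\cP>\epsilon/2$ almost everywhere for $\mu\times\mu$.

By Theorem \ref{erg}(2) on $X^2$, the upper limit defining $d_\cP$ is almost everywhere a limit. For $A\in\Bp$, dominated convergence and $1-t\le-\log t$ therefore give
\begin{equation}\label{gini}
\begin{split}
\frac\epsilon2<\int d_\cP\,d(\mu_A\times\mu_A)
&=\lim_n\avg\sum_{P\in\cP}\mu_A(s^{-1}P)\big(1-\mu_A(s^{-1}P)\big)\\
&\le\liminf_n\avg H_{\mu_A}(s^{-1}\cP).
\end{split}
\end{equation}
Let $\cQ$ be any finite partition. Averaging \eqref{gini} over its atoms $A$ with weights $\mu(A)$, we see that $H_\mu(s^{-1}\cP\mid\cQ)>\epsilon/2$ for some $s\in G$. So we can choose $s_1,s_2,\dots$ successively with
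\[H_\mu\Big(s_n^{-1}\cP\,\Big|\,\bigvee_{i<n}s_i^{-1}\cP\Big)>\frac\epsilon2.\]
Summing these inequalities shows that $h^S_\mu(X,\cP)\ge\epsilon/2$ for $S=\{s_i\}$.
\end{proof}

\begin{remark}
The $s_i$ above are necessarily distinct. For $G=\mathbb{Z}$ they can be taken positive and increasing. Indeed, by Theorem \ref{erg}(1) the limit in the first line of \eqref{gini} is unchanged if $F_n$ is replaced by $\{1,\dots,n\}$, so $s$ can be chosen arbitrarily large. Thus the usual conventions on $S$ are all covered.
\end{remark}

The next lemma supplies a sensitivity constant that does not depend on $A$.

\begin{lemma}\label{key}
Assume that $\mu$ is ergodic, and let $\{F_n\}$ be a Følner sequence. For $U,V\subseteq X$ put $u=\E(1_U\mid\K)$, $v=\E(1_V\mid\K)$ and $w=\min(u,v)$. Then
\[\int\rho_{U,V}\,d(\mu_A\times\mu_A)\ge\Big(\int w\,d\mu\Big)^2\qquad\text{for every }A\in\Bp.\]
\end{lemma}

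\begin{proof}
For $f\in L^2(\mu)$ let $m_s(f)=\int f(sp)\,d\mu_A(p)$. Let $\Pi$ be the projection onto the invariant functions in $L^2(\mu\times\mu)$, and put $a=1_{A\times A}/\mu(A)^2$ and $k=\Pi a$. By Theorem \ref{erg}(1) on $X^2$, for $f,g\in L^2(\mu)$ we have
\[\Phi(f,g):=\lim_n\avg m_s(f)m_s(g)=\langle\Pi(f\otimes g),a\rangle=\langle f\otimes g,k\rangle=\langle Tf,g\rangle,\]
where $Tf(q)=\int k(p,q)f(p)\,d\mu(p)$.

The operator $T$ is Hilbert--Schmidt, hence compact, and $(Tf)\circ s=T(f\circ s)$ because $k$ is invariant. So $Tf$ is almost periodic, and it is $\K$-measurable by Lemma \ref{ap}(1). Therefore
\begin{equation}\label{proj}
\Phi(f,g)=\Phi\big(f,\E(g\mid\K)\big).
\end{equation}
Since $\Phi$ is symmetric, the same holds in the first variable. Now
\begin{equation}\label{chain}
\begin{split}
\int\rho_{U,V}\,d(\mu_A\times\mu_A)&\ge\Phi(1_U,1_V)=\Phi(u,v)\ge\Phi(w,w)\\
&\ge\lim_n\Big(\avg m_s(w)\Big)^2=\Big(\int w\,d\mu\Big)^2.
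\end{split}
\end{equation}
The first inequality is Fatou's lemma for the upper limit of the $[0,1]$-valued functions $\avg 1_U(sp)1_V(sq)$. The second holds because $u,v\ge w\ge0$, and the third is Cauchy--Schwarz. The last equality is Theorem \ref{erg}(1) for the ergodic measure $\mu$.
\end{proof}

For abelian $G$ the following is the main theorem of \cite{GM}. The extension to amenable groups is due to Liu, Xu and Zhang \cite{LXZ}.

\begin{theorem}\label{main}
Suppose that a countable amenable group $G$ acts continuously on $X$ and that $\mu$ is ergodic. For $(x,y)\in X^2$ these conditions are equivalent:
\begin{enumerate}
\item $(x,y)$ is a $\mu$-sequence entropy pair;
\item $(x,y)$ is a $\mu$-mean sensitivity pair along some tempered Følner sequence;
\item $(x,y)$ is a $\mu$-mean sensitivity pair along every tempered Følner sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Tempered Følner sequences exist, so (3) implies (2). By Proposition \ref{easy}, (2) implies (1).

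Assume (1), and let $U\ni x$ and $V\ni y$ be open. After shrinking them we may take them disjoint. Let $u,v,w$ be as in Lemma \ref{key}. If $\int w\,d\mu>0$, that lemma shows that $\epsilon=\frac12(\int w\,d\mu)^2$ satisfies Definition \ref{ms} along every Følner sequence, as required for (3).

It remains to exclude the case that $w=0$ almost everywhere. In that case the set $C=\{u>0\}\in\K$ satisfies
\[\mu(U\setminus C)=\int_{C^c}u\,d\mu=0,\qquad\mu(V\cap C)=\int_C v\,d\mu=0.\]
So $B=(C\cup U)\setminus V$ differs from $C$ by a null set, and $B\in\K$. Since $U\subseteq B$ and $V\subseteq B^c$, the partition $\{B,B^c\}$ separates $x$ and $y$. By Lemma \ref{ap}(2) its entropy is zero along every sequence, which contradicts (1).
\end{proof}

\section{Mean sensitivity tuples}

The same argument recovers the characterization of sequence entropy tuples by mean sensitivity obtained in \cite{LLTY,LXZ}. This section is not needed for Theorem \ref{main}.

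\begin{definition}
Let $x_1,\dots,x_r\in X$ be not all equal. They form a $\mu$-\textbf{sequence entropy tuple} if every finite partition in which no atom has all the $x_i$ in its closure has positive entropy along some sequence. They form a $\mu$-\textbf{mean sensitivity tuple} along $\{F_n\}$ if, for all open sets $U_i\ni x_i$, there is $\epsilon>0$ such that each $A\in\Bp$ contains points $p_1,\dots,p_r$ with
\[\rho(p_1,\dots,p_r):=\D(\{s: sp_i\in U_i\text{ for all }i\})>\epsilon.\]
\end{definition}

\begin{theorem}
If $\mu$ is ergodic and $\{F_n\}$ is a tempered Følner sequence, the two kinds of tuples coincide.
\end{theorem}

\begin{proof}
Take a mean sensitivity tuple and a partition $\cP$ as in the definition. Choose the $U_i$ so that no atom meets all of them. Then $\rho(p_1,\dots,p_r)\le\sum_i d_\cP(p_i,z)$ for every $z\in X$, so closed $d_\cP$-balls of radius $\epsilon/r$ are null. The rest of the proof of Proposition \ref{easy} applies with $\epsilon/r$ in place of $\epsilon/2$.

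Conversely, take a sequence entropy tuple and open sets $U_i\ni x_i$, shrunk so that $\bigcap_iU_i=\emptyset$. Put $u_i=\E(1_{U_i}\mid\K)$ and $w=\min_iu_i$. The sets $C_i=\{u_i=0\}\setminus U_i$ belong to $\K$, because $U_i\cap\{u_i=0\}$ is null. If $w=0$ almost everywhere, they cover $X$ apart from a null set $N$, and then the sets $C_i\cup(N\setminus U_i)$ cover $X$. Making these disjoint gives a partition into sets $B_i\in\K$ with $B_i\cap U_i=\emptyset$. By Lemma \ref{ap}(2) and subadditivity its entropy is zero along every sequence, a contradiction. Hence $\int w\,d\mu>0$.

Fix $A\in\Bp$, keep the notation of Lemma \ref{key}, and put $f_i=1_{U_i}-u_i$. By \eqref{proj} we have $\Phi(f_i,f_i)=0$, so $\avg|m_s(f_i)|\to0$ by Cauchy--Schwarz. Also
\[\Big|\prod_i m_s(1_{U_i})-\prod_i m_s(u_i)\Big|\le\sum_i|m_s(f_i)|,\]
since all the factors lie in $[0,1]$. Arguing as in \eqref{chain}, with Jensen's inequality in the last step, we get
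\[\int\rho\,d\mu_A^{\otimes r}\ge\limsup_n\avg\prod_i m_s(u_i)\ge\limsup_n\avg m_s(w)^r\ge\Big(\int w\,d\mu\Big)^r.\]
So $\epsilon=\frac12(\int w\,d\mu)^r$ works for every $A$.
\end{proof}

\end{document}
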